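\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Emb{\operatorname{\bf Emb}}
\newcommand\colim{\operatorname{colim}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cs{\mathcal{S}}
\newcommand\ct{\mathcal{T}}
\newcommand\cv{\mathcal{V}}


\begin{document}
\title[Abstract elementary classes and sizes]{Abstract elementary classes and sizes in accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

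\begin{abstract}
We show that each of the four conditions in the Beke--Rosick\'y characterization of abstract elementary classes is indispensable, even if infinitary signatures of any fixed arity are allowed. We extend their L\"owenheim--Skolem theorem to a class containing all large $\aleph_1$-accessible categories with directed colimits. For general accessible categories we disprove it, and we disprove eventual categoricity in internal size.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's abstract elementary classes and the accessible categories of M.~Makkai and R.~Par\'e \cite{MP} are two ways of doing model theory without a fixed logic. T.~Beke and J.~Rosick\'y compared them in \cite{BR}. Their main theorem \cite[5.7]{BR} concerns an accessible category with directed colimits in which every morphism is a monomorphism. Such a category is equivalent to an abstract elementary class exactly when some functor from it to a finitely accessible category preserves directed colimits and meets four conditions: it is faithful, full with respect to isomorphisms and nearly full, and it preserves monomorphisms. They also proved a L\"owenheim--Skolem theorem \cite[4.12]{BR}. A large accessible category with directed colimits is \emph{LS-accessible}, that is, has objects of all sufficiently large sizes, provided that some faithful functor to $\Set$ preserves these colimits. They left open whether all large accessible categories are LS-accessible. We examine which hypotheses of the two theorems can be removed.

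For the four conditions the answer is complete. By Theorem \ref{th:main}, for every regular cardinal $\mu$, no three of them suffice to make the category equivalent even to a $\mu$-abstract elementary class. In particular, neither the coherence axiom nor fullness with respect to isomorphisms can be restored by a change of signature and underlying sets. One of the examples also shows that abstract elementary classes are not closed under inserters, which solves Problem 2.9 of M.~Lieberman and Rosick\'y \cite{LR2}.

The L\"owenheim--Skolem theorem does extend. Theorem \ref{th:LS} replaces $\Set$, in ZFC, by any $\aleph_1$-accessible category with directed colimits. On the other hand, Theorem \ref{th:gap} gives a large accessible category which is not LS-accessible. A variant of it refutes eventual categoricity in internal size, even under amalgamation (Theorem \ref{th:cat}). We do not settle in ZFC the intermediate case of all accessible categories with directed colimits. We prove it under either of two set-theoretic hypotheses (Theorem \ref{th:cond}).

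The closest earlier work is due to Lieberman, Rosick\'y and S.~Vasey. Extending S.~Henry's method of supports \cite{H}, they showed in \cite{LRV3} that Hilbert spaces and injective contractions do not form an abstract elementary class, because no faithful functor to $\Set$ preserves their directed colimits. We use supports too, but three of our four examples do have such a functor. LS-accessibility was proved in \cite{LR1} for large accessible categories with directed colimits whose morphisms are monomorphisms. The papers \cite{LRV1} and \cite{LRV2} obtain partial results for general accessible categories from forms of the singular cardinal hypothesis. Corollary \ref{cor:SCH} and Theorem \ref{th:limit} identify the cardinal arithmetic that two of those results require.

\section{Accessible categories}

Our terminology is that of \cite{AR} and \cite{BR}. The \emph{rank} of an object is the least regular $\theta$ for which it is $\theta$-presentable. An object of rank $\mu^+$ has \emph{(internal) size} $\mu$. A category is \emph{large} if it has a proper class of isomorphism types. An accessible category is \emph{LS-accessible} if it has objects of all sufficiently large sizes, and \emph{weakly LS-accessible} if it has objects of all sufficiently large regular sizes. A cardinal $\mu$ is \emph{$\lambda$-closed} if $\nu^{<\lambda}<\mu$ for all $\nu<\mu$.

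\begin{rem}\label{re:facts}
Let $\ck$ be $\lambda$-accessible, let $\cc$ be a small full subcategory representing its $\lambda$-presentable objects, and let $|\cc|$ be the number of morphisms of $\cc$. We use the following standard facts; see \cite[1.16, 2.8, 2.11--2.15]{AR}.

(1) For each regular $\theta$, the $\theta$-presentable objects form a set up to isomorphism. They are closed under retracts and under existing $\theta$-small colimits.

(2) The restricted Yoneda functor $\ck\to\Set^{\cc^{\mathrm{op}}}$ is full and faithful. The functor
$$
U=\coprod_{C\in\cc}\ck(C,-):\ck\to\Set
$$
therefore has values of unbounded cardinality if and only if $\ck$ is large. It preserves $\lambda$-directed colimits.

(3) If $\theta>\lambda$ is regular and $\lambda$-closed, then $\ck$ is $\theta$-accessible, and each $\theta$-presentable object is a retract of a $\theta$-small $\lambda$-directed colimit of objects of $\cc$. Taking $\theta=(\nu^{<\lambda})^+$, we get $|UK|\leq\nu^{<\lambda}$ whenever $K$ is $\nu^+$-presentable and $\nu\geq\lambda+|\cc|$.
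\end{rem}

In \cite[4.8]{BR}, sets $X$ with a bijection $X\to X^\omega$ are shown to omit many cardinalities but no large sizes. This changes when the bijection is weakened to a surjection.

\begin{defi}\label{def:surj}
Let $\sigma$ be an infinite cardinal. An algebra $X$ with unary operations $p_j$, $j<\sigma$, is \emph{surjective} if $(p_j)_{j<\sigma}:X\to X^\sigma$ is onto. Surjective algebras and homomorphisms form the category $\cs_\sigma$.
\end{defi}

Every algebra $X$ is a subalgebra of a surjective algebra $X^*$. Its elements are the well-founded terms built from elements of $X$, the \emph{leaves}, by a formal $\sigma$-ary bracket, and $p_j\langle t_i\rangle_{i<\sigma}=t_j$. By induction, a term has at most $\sigma$ leaves. For a subalgebra $A\subseteq X$, the algebra $A^*$ consists of the terms with leaves in $A$, so $A^*\cap X=A$.

\begin{theo}\label{th:gap}
The category $\cs_\sigma$ is large, accessible and has products. For $\mu>\sigma$, it has an object of size $\mu$ if and only if $\mu^\sigma=\mu$. In particular, it is not LS-accessible.
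\end{theo}
\begin{proof}
Surjective algebras are closed among all algebras under products and $\sigma^+$-directed colimits. Let $\theta>\sigma$ be regular. A surjective algebra of cardinality less than $\theta$ is $\theta$-presentable among all algebras, hence in $\cs_\sigma$. In a surjective algebra $X$, any set of at most $2^\sigma$ elements lies in a surjective subalgebra of cardinality at most $2^\sigma$: close it under the $p_j$ and under a section $X^\sigma\to X$. Thus $\cs_\sigma$ is $(2^\sigma)^+$-accessible.

Suppose that $|X|\geq\theta$. The algebra $X^*$ is the $\theta$-directed union of the $A^*$, where $A$ ranges over the subalgebras of $X$ of cardinality less than $\theta$. Since $A^*\cap X=A$, the inclusion $X\to X^*$ factors through none of them. Hence $X$ is not $\theta$-presentable.

So, for $\mu>\sigma$, the objects of size $\mu$ are those of cardinality $\mu$. They exist exactly when $\mu^\sigma=\mu$. This holds for all infinite cardinals of the form $\nu^\sigma$ and fails for all cardinals of cofinality $\omega$.
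\end{proof}

\begin{rem}
The theorem contradicts Remark 4.7(2) of \cite{BR}, quoted in \cite{LRV1}, according to which products suffice for LS-accessibility. The argument there uses the fact that a left adjoint does not raise large ranks. A weak left adjoint may raise them.
\end{rem}

The next lemma is a variant of the existence arguments in \cite{LRV1} and \cite{LRV2}.

\begin{lemma}\label{le:count}
Let $\ck$ be large and $\lambda$-accessible, and let $\mu>\lambda+|\cc|$ be regular or $\lambda$-closed. If $\ck$ is $\mu^+$-accessible, then it has an object of size $\mu$.
\end{lemma}
\begin{proof}
Choose $M$ such that $|UM|\geq\mu$ and $|UM|>|UB|$ for all $\mu^+$-presentable $B$. Write $M$ as a $\mu^+$-directed colimit of $\mu^+$-presentable objects $M_i$. The images $X_i$ of $UM_i$ are proper subsets of $UM$ whose union is $UM$.

If $\mu$ is regular, choose an increasing sequence $(i_\alpha)_{\alpha<\mu}$ along which $X_{i_\alpha}$ strictly increases. The object $B=\colim M_{i_\alpha}$ is $\mu^+$-presentable. If it were $\mu$-presentable, some $M_{i_\alpha}\to B$ would be a split epimorphism, and the image of $UB$ in $UM$ would be $X_{i_\alpha}$. But this image contains $X_{i_{\alpha+1}}$.

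If $\mu$ is singular and $\lambda$-closed, choose $i$ with $|X_i|\geq\mu$. By \ref{re:facts}(3), $M_i$ is not $\nu^+$-presentable for any $\nu<\mu$, so it has size $\mu$.
\end{proof}

Weak LS-accessibility was deduced from the eventual singular cardinal hypothesis in \cite{LRV2}. We now have an equivalence.

\begin{coro}\label{cor:SCH}
The following are equivalent:
\begin{enumerate}
\item every large accessible category is weakly LS-accessible;
\item for each infinite $\sigma$, we have $\nu^\sigma\leq\nu^+$ for all sufficiently large $\nu$.
\end{enumerate}
\end{coro}
\begin{proof}
Applied to $\cs_\sigma$, (1) gives $(\nu^+)^\sigma=\nu^+$ for all large $\nu$. Conversely, assume (2) and let $\ck$ be large and $\lambda$-accessible. Every large enough regular $\mu$ satisfies $\mu^\lambda=\sum_{\alpha<\mu}|\alpha|^\lambda=\mu$. Then $\ck$ is $\mu^+$-accessible by \ref{re:facts}(3), and \ref{le:count} applies.
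\end{proof}

Condition (2) follows from GCH. It fails in the model of \cite{FW}, where $2^\nu>\nu^+$ for all infinite $\nu$, because $\nu^\omega=2^\nu$ for strong limit $\nu$ of cofinality $\omega$. Thus (1) is independent of ZFC, relative to large cardinals.

In the following theorem, the implication from (2) to (1) is known \cite[Section 3]{LRV1}.

\begin{theo}\label{th:limit}
The following are equivalent:
\begin{enumerate}
\item in every accessible category, all sufficiently large ranks are successor cardinals;
\item for each infinite $\sigma$, all sufficiently large weakly inaccessible cardinals are $\sigma^+$-closed.
\end{enumerate}
\end{theo}
\begin{proof}
By \ref{re:facts}(1) and (3), a $\lambda$-closed weakly inaccessible $\theta>\lambda$ is not a rank in any $\lambda$-accessible category. So (2) implies (1).

For the converse, fix $\sigma$. Let $\cv$ have as objects the triples $(B,E,Y)$ where $B$ is a set, $E$ is a graph on $B^\sigma$, and $Y\subseteq B^\sigma$ contains an endpoint of every edge. Morphisms are the injections $B\to B'$ that preserve and reflect $E$ and preserve $Y$. The $\sigma^+$-directed colimits are unions. Each object is the union of its restrictions to sets of cardinality at most $2^\sigma$, and these are $(2^\sigma)^+$-presentable. So $\cv$ is accessible.

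Let $\theta$ be weakly inaccessible with $\sigma\leq\nu<\theta\leq\nu^\sigma$. We find an object of rank $\theta$. Choose disjoint sets $Y_\kappa\subseteq\nu^\sigma$ with $|Y_\kappa|=\kappa$, one for each regular $\kappa$ with $\sigma<\kappa<\theta$. Let $Y$ be their union, let $E$ join the points of $Y$ that lie in different sets $Y_\kappa$, and put $M=(\nu,E,Y)$. Then $M$ is the $\kappa$-directed colimit of its proper subobjects $(\nu,E,(Y\setminus Y_\kappa)\cup Z)$, where $Z\subseteq Y_\kappa$ and $|Z|<\kappa$. Hence $M$ is not $\kappa$-presentable.

Consider $f:M\to\colim(B_i,E_i,Y^i)$, where the colimit is $\theta$-directed. Choose $i$ with $f[\nu]\subseteq B_i$. The set $\{y\in Y: f\circ y\notin Y^i\}$ contains no edge, so it lies in a single $Y_\kappa$ and has fewer than $\theta$ elements. It becomes empty when $i$ is increased far enough. Then $f$ factors through stage $i$, uniquely since all morphisms are injective. So $M$ is $\theta$-presentable.
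\end{proof}

\section{Accessible categories with directed colimits}

We recall three results from \cite[4.1--4.3]{BR}. A $\lambda$-accessible category with directed colimits is $\theta$-accessible for every regular $\theta\geq\lambda$. Its ranks above $\lambda$ are successors. A functor between two such categories that preserves directed colimits also preserves $\theta$-presentable objects for all sufficiently large regular $\theta$.

\begin{theo}\label{th:LS}
Let $\ck$ be a large accessible category with directed colimits. Suppose that there is a faithful functor $H:\ck\to\cl$ preserving directed colimits, where $\cl$ is $\aleph_1$-accessible and has directed colimits. Then $\ck$ is LS-accessible.

In particular, every large $\aleph_1$-accessible category with directed colimits is LS-accessible.
\end{theo}

The case $\cl=\Set$ is \cite[4.12]{BR}. Its proof uses Ehrenfeucht--Mostowski models, and so does ours. The new difficulty is that a directed colimit in $\cl$ can identify two morphisms which are distinct at every stage, so these models may collapse. We measure by ordinals how close an object comes to such a collapse. Large ordinals will force large sizes, and small ordinals will let us prevent the collapse.

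Let $\ca$ be a small full subcategory representing the $\aleph_1$-presentable objects of $\cl$, and put $c=(|\ca|+2)^{\aleph_0}$. For each $\omega$-chain in $\ca$, fix a colimit in $\cl$ that belongs to $\ca$.

\begin{defi}
A \emph{test} $t$ consists of a chain $a_n:A_n\to A_{n+1}$, $n<\omega$, in $\ca$ and morphisms $u,v:A\to A_0$ of $\ca$ which become equal in $\colim A_n$. Write $u_n,v_n:A\to A_n$ for their composites with the chain.

A \emph{node} of $t$ in an object $Y$ of $\cl$ is a pair $(n,x)$ with $x:A_n\to Y$ and $xu_n\neq xv_n$. Its \emph{children} are the pairs $(n+1,x')$ with $x'a_n=x$. They are nodes too.
\end{defi}

An infinite sequence of successive children would be a cocone and so would factor through $\colim A_n$, which is impossible. Hence every node has an ordinal \emph{height}
$$
h^t_Y(n,x)=\sup\{h^t_Y(n+1,x')+1 : x'a_n=x\}.
$$
A monomorphism $Y\to Y'$ takes nodes to nodes and does not decrease heights.

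We need the Kunen--Martin theorem (see \cite[2G.2]{Mo}) in the following form, and include its usual proof.

\begin{lemma}\label{le:KM}
Let $S$ be a discrete space of cardinality at most $\nu$, where $\nu$ is infinite, and let $W\subseteq(S^\omega)^3$ be closed. Write $y\prec x$ if $(x,y,w)\in W$ for some $w$. If no infinite $\prec$-descending sequence starts at $x_0$, then the ordinal height of $x_0$ with respect to $\prec$ is less than $\nu^+$.
\end{lemma}
\begin{proof}
Choose a witness $w(x,y)$ for each pair $y\prec x$. The \emph{trace} of a sequence $x_0\succ\dots\succ x_n$ lists the first $n$ entries of each $x_k$ and of each $w(x_k,x_{k+1})$. It determines the traces of the initial segments, so the traces form a tree of cardinality at most $\nu$. Since $W$ is closed, an infinite branch would converge to an infinite descending sequence from $x_0$. So the tree is well-founded, and its root has height less than $\nu^+$. By well-founded induction, the height of $x_n$ is at most that of the trace of $x_0\succ\dots\succ x_n$.
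\end{proof}

\begin{lemma}\label{le:bound}
If $\nu\geq c$ and $Y\in\cl$ is $\nu^+$-presentable, then all nodes in $Y$ have height less than $\nu^+$.
\end{lemma}
\begin{proof}
Write $Y$ as a directed colimit of objects of $\ca$. It is the $\nu^+$-directed colimit of the colimits of the directed subdiagrams of cardinality at most $\nu$, hence a retract of one of them. We may therefore assume that $Y=\colim D$, where $D:I\to\ca$ is directed and $|I|\leq\nu$.

For a nondecreasing sequence $i=(i_k)_{k<\omega}$ in $I$, let $Di$ be the corresponding chain and $e_i:\colim Di\to Y$ the canonical morphism. The object $Y$ is the $\aleph_1$-directed colimit of the colimits over the countable directed subsets of $I$, and each such subset has a cofinal sequence. Fix a test. Every $x:A_n\to Y$ then has the form $e_if$, and we call
$$
((n,Di,f),i_0,i_1,\dots)
$$
a \emph{code} of $(n,x)$. A code determines $(n,x)$.

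Let $((n+1,Di',f'),i'_0,i'_1,\dots)$ be a code of $(n+1,x')$. Since $A_n$ is $\aleph_1$-presentable, $x'a_n=x$ holds if and only if there is a nondecreasing sequence $j$ with $j_k\geq i_k,i'_k$ such that the transformations $\varphi:Di\to Dj$ and $\varphi':Di'\to Dj$ given by $D$ satisfy
$$
(\colim\varphi)f=(\colim\varphi')f'a_n.
$$
In that case call $((Dj,\varphi,\varphi'),j_0,j_1,\dots)$ a \emph{witness} for the two codes.

Let $W$ be the set of triples formed by two codes and a witness for them. There are at most $c$ possible first entries, so all entries lie in a set $S$ of cardinality at most $\nu$. The displayed equation involves only first entries. The other conditions say that certain inequalities hold among $i_k,i'_k,j_k,i_{k+1},i'_{k+1},j_{k+1}$, and that $D$ sends them to the morphisms listed in the first entries. Each condition involves finitely many entries, so $W$ is closed. Every child of a node has a code, so the height of a node equals the $\prec$-height of any of its codes. Now apply \ref{le:KM}.
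\end{proof}

Tests detect every identification made by a directed colimit.

\begin{lemma}\label{le:merge}
Let $(y_{ss'}:Y_s\to Y_{s'})$ be a directed diagram in $\cl$ with colimit $Y$. Suppose that $A\in\ca$ and that $z,z':A\to Y_r$ become equal in $Y$. Then there are a test $((a_n),u,v)$, indices $r\leq s_0\leq s_1\leq\cdots$ and morphisms $x_n:A_n\to Y_{s_n}$ such that
$$
x_0u=y_{rs_0}z,\qquad x_0v=y_{rs_0}z',\qquad x_{n+1}a_n=y_{s_ns_{n+1}}x_n.
$$
\end{lemma}
\begin{proof}
Let $\cj$ have as objects the pairs $(s,x)$ with $x:A'\to Y_s$ and $A'\in\ca$. For $s\leq s'$, its morphisms $(s,x)\to(s',x')$ are the $a$ with $x'a=y_{ss'}x$. Each comma category $\ca\downarrow Y_s$ is filtered and has canonical colimit $Y_s$. Hence $\cj$ is filtered and $Y$ is the colimit of $(s,x)\mapsto A'$. Choose a cofinal functor $J\to\cj$ from a directed poset \cite[1.5]{AR}.

The morphisms $z,z'$ factor through a single object of $\ca\downarrow Y_r$, which maps in $\cj$ to the image $(s_0,x_0)$ of some $j_0\in J$. This gives $u$ and $v$, and they become equal in $Y$. As $A$ is $\aleph_1$-presentable, they become equal in the colimit over a countable directed subset of $J$ containing $j_0$. A cofinal sequence $j_0\leq j_1\leq\cdots$ in that subset gives the required data.
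\end{proof}

We next recall Morley's method \cite{M}; compare \cite[3.4.1]{MP}. Let $\ck$ be $\lambda$-accessible with directed colimits, let $\cc$ be as in \ref{re:facts}, and let $V:\ck\to\Set$ preserve $\lambda$-directed colimits.

\begin{defi}
A \emph{pattern} consists of a functor $P$ to $\cc$ from the category of nonzero finite ordinals and strictly increasing maps, together with an element $z\in VP(1)$.
\end{defi}

For a nonempty linear order $\Lambda$, a pattern gives a directed diagram $P_s=P(|s|)$ indexed by the finite nonempty $s\subseteq\Lambda$. Let $N(\Lambda)$ be its colimit, and let $z_\alpha\in VN(\Lambda)$ be the image of $z\in VP_{\{\alpha\}}$. An order embedding $e$ induces a morphism $N(e)$ taking $z_\alpha$ to $z_{e(\alpha)}$. We call the pattern \emph{separated} if the $z_\alpha$ are pairwise distinct for every well-ordered $\Lambda$.

\begin{lemma}\label{le:pattern}
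If the pattern is separated, then $N(\mu)$ has size $\mu$ for every $\mu\geq\lambda$.
\end{lemma}
\begin{proof}
By \ref{re:facts}(1), $N(\mu)$ is $\mu^+$-presentable. Suppose that it is $\theta$-presentable for a regular $\theta\leq\mu$. It is the $\theta$-directed colimit of the $N(J)$ with $J\subseteq\mu$ and $0<|J|<\theta$, so some $N(J)\to N(\mu)$ is a split epimorphism. Take $\alpha\in\mu\setminus J$, and form $\Lambda$ by inserting a point $\alpha'$ directly after $\alpha$. Let $e:\mu\to\Lambda$ be the inclusion, and let $e'$ differ from it only by $e'(\alpha)=\alpha'$. They agree on $J$, so $N(e)=N(e')$. Hence $z_\alpha=z_{\alpha'}$, a contradiction.
\end{proof}

\begin{rem}\label{re:colour}
(1) Patterns are obtained as follows. Let $b_\alpha$, $\alpha<\chi$, be distinct elements of $VM$, and write $M$ as a $\lambda$-directed colimit of objects of $\cc$. Choosing indices by induction on $|s|$, we get a diagram $(C_s)$ in $\cc$ indexed by the finite nonempty $s\subseteq\chi$, a cocone $m_s:C_s\to M$, and elements of $VC_{\{\alpha\}}$ that map to $b_\alpha$. The \emph{colour} of $s$ is the restriction of this diagram and these elements to the subsets of $s$, transported along the increasing bijection $s\to|s|$. The number of colours has a bound independent of $M$ and $\chi$.

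Call a sequence of colours $(\gamma_k)_{k\geq1}$ \emph{homogeneous} if, for every $n$, there is an $n$-element set all of whose $k$-element subsets have colour $\gamma_k$, for $1\leq k\leq n$. Such a sequence defines a pattern. Here $P(n)$ is the top object of $\gamma_n$, the value of $P$ on $e:k\to n$ is the morphism of $\gamma_n$ indexed by $e[k]\subseteq n$, and $z$ is given by $\gamma_1$. Homogeneity makes $P$ a functor.

(2) Any colouring of the finite nonempty subsets of $\chi=\beth_{\kappa^+}$ by $\kappa\geq\aleph_0$ colours has a homogeneous sequence. Indeed, suppose that there are sets of arbitrarily large cardinality below $\chi$ whose $k$-element subsets have colour $\gamma_k$ for all $k<n$. By the Erd\H{o}s--Rado theorem, there are arbitrarily large such sets on whose $n$-element subsets the colouring is constant. Since $\chi$ has cofinality $\kappa^+$, one value $\gamma_n$ occurs for arbitrarily large ones.
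\end{rem}

\begin{proof}[Proof of Theorem \ref{th:LS}]
Choose an uncountable regular $\lambda$ such that $\ck$ is $\lambda$-accessible and $H$ preserves $\theta$-presentable objects for all regular $\theta\geq\lambda$. Let $\mu>\lambda+c$. We find an object of size $\mu$.

\emph{Case 1: some test has a node of height at least $\mu$ in some $HM$.} Then it has a node of height exactly $\mu$. For each $\beta<\mu$ select a child of height at least $\beta$, and proceed in the same way from every selected node, with its height in place of $\mu$. We obtain a tree of at most $\mu$ nodes whose root still has height $\mu$.

Write $M$ as a $\mu^+$-directed colimit of $\mu^+$-presentable objects $M_i$. The functors $\cl(A_n,H-)$ preserve this colimit. So the selected nodes lift to a single $HM_i$, together with the equations $x'a_n=x$ between them. The lifts are nodes, and the lifted root has height at least $\mu$. By \ref{le:bound} and the choice of $\lambda$, the object $M_i$ is not $\nu^+$-presentable for any $\nu<\mu$. Its rank is a successor, hence it is $\mu^+$.

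\emph{Case 2: all nodes in all objects $HM$ have height less than $\mu$.} For some $A\in\ca$, the functor $V=\cl(A,H-)$ has unbounded values. Otherwise the objects $HM$ would form a set up to isomorphism, and faithfulness of $H$ would bound $|UM|$, contrary to \ref{re:facts}(2).

Carry out \ref{re:colour}(1), and add to the colour of $s$ the partial function
$$
(t,n,x)\longmapsto h^t_{HM}(n,H(m_s)x).
$$
It is defined for those tests $t$ and morphisms $x:A_n\to HC_s$ for which $(n,H(m_s)x)$ is a node. Its values lie in $\mu$, so the number of colours is still bounded independently of $M$ and $\chi$. By \ref{re:colour}(2), a large enough $M$ yields a homogeneous sequence. We get a pattern $(P,z)$ and partial functions $\rho_k$, $k\geq1$, with the following property.
\begin{itemize}
\item[$(*)$] For every finite nonempty linear order $s$ there is a cocone $(m_r:P_r\to M)_{\emptyset\neq r\subseteq s}$ such that the morphisms $H(m_{\{\alpha\}})z$, $\alpha\in s$, are distinct, and every node of $t$ of the form $(n,H(m_r)x)$ has height $\rho_{|r|}(t,n,x)$.
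\end{itemize}

By \ref{le:pattern}, it remains to show that the pattern is separated. Suppose that $\alpha\neq\beta$ and $z_\alpha=z_\beta:A\to HN(\Lambda)$. Apply \ref{le:merge} to $HN(\Lambda)=\colim HP_s$ with $r=\{\alpha,\beta\}$. This gives a test $t$, finite sets $s_0\subseteq s_1\subseteq\cdots$ and morphisms $x_n:A_n\to HP_{s_n}$. Fix $n$ and use $(*)$ for $s=s_{n+1}$. The composites of $H(m_{s_n})x_n$ with $u_n$ and $v_n$ are $H(m_{\{\alpha\}})z$ and $H(m_{\{\beta\}})z$. So $(n,H(m_{s_n})x_n)$ is a node, and $(n+1,H(m_{s_{n+1}})x_{n+1})$ is its child. Therefore
$$
\rho_{|s_{n+1}|}(t,n+1,x_{n+1})<\rho_{|s_n|}(t,n,x_n).
$$
These ordinals do not depend on the cocone, so they form an infinite decreasing sequence. This is a contradiction.
\end{proof}

Without the functor $H$ we have a conditional result.

\begin{theo}\label{th:cond}
Each of the following implies that all large accessible categories with directed colimits are LS-accessible:
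\begin{enumerate}
\item for each infinite $\sigma$, we have $\nu^\sigma<\nu^{+\omega}$ for all sufficiently large $\nu$;
\item for each infinite $\kappa$ there is $\chi$ with $\chi\to(\kappa)^{<\omega}_\kappa$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\ck$ be large and $\lambda$-accessible, with directed colimits. Under (1), every sufficiently large singular cardinal is $\lambda$-closed, so \ref{le:count} applies to all large $\mu$.

Under (2), carry out \ref{re:colour}(1) with $V=U$. For large $\chi$ there is a set of order type $\lambda$ on which the colour of $s$ depends only on $|s|$. We get a pattern and a morphism $N(\lambda)\to M$ that takes the $z_\alpha$ to distinct elements. Suppose that $\Lambda$ is well-ordered and $z_\alpha=z_\beta$ in $UN(\Lambda)$. As $U$ preserves $\lambda$-directed colimits, the equality holds in $UN(J)$ for some $J\subseteq\Lambda$ with $\alpha,\beta\in J$ and $|J|<\lambda$. Since $J$ embeds in $\lambda$, we have $\alpha=\beta$. So the pattern is separated, and \ref{le:pattern} applies.
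\end{proof}

We do not know whether the conclusion of \ref{th:cond} is provable in ZFC. By \ref{le:count}, the only large sizes in doubt are the singular cardinals that are not $\lambda$-closed.

\section{Abstract elementary classes}

Let $\ck$ be an accessible category with directed colimits whose morphisms are monomorphisms. Consider these conditions on a functor $E:\ck\to\cl$:
\begin{enumerate}
\item[(a)] $E$ is faithful;
\item[(b)] $E$ is \emph{full with respect to isomorphisms}: each isomorphism $EX\to EY$ is the image of an isomorphism $X\to Y$;
\item[(c)] $E$ is \emph{nearly full}: if $h:X\to Z$, $g:Y\to Z$ and $E(g)f=E(h)$, then $f$ is the image of a morphism $X\to Y$;
\item[(d)] $E$ preserves monomorphisms.
\end{enumerate}
By \cite[5.7]{BR}, $\ck$ is equivalent to an abstract elementary class if and only if (a)--(d) hold for some $E$ that preserves directed colimits and has a finitely accessible codomain. Condition (c) is the coherence axiom.

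We write $\Str(\Sigma)$ and $\Emb(\Sigma)$ for the categories of many-sorted $\Sigma$-structures with homomorphisms and with substructure embeddings, respectively. Sorts may be empty. For finitary $\Sigma$ both categories are finitely accessible. For the rest of this section, $\mu$ is a regular cardinal.

\begin{defi}
A \emph{$\mu$-presentation} of $\ck$ is a functor $H:\ck\to\Emb(\Sigma)$ that preserves $\mu$-directed colimits and satisfies (a), (b) and (c), where all symbols of $\Sigma$ have arity less than $\mu$.
\end{defi}

A $\mu$-abstract elementary class \cite{BGLRV} is defined like an abstract elementary class, but with arities below $\mu$, closure under $\mu$-directed unions, and a correspondingly weaker L\"owenheim--Skolem axiom. The case $\mu=\aleph_0$ is Shelah's notion. The inclusion of such a class in $\Emb(\Sigma)$ is a $\mu$-presentation. Hence any category equivalent to such a class has a $\mu$-presentation, and this is all we use.

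\begin{theo}\label{th:main}
Choose any one of the conditions {\rm(a)--(d)}. There is a large accessible category $\ck$ with directed colimits such that
\begin{enumerate}
\item all morphisms of $\ck$ are monomorphisms, and $\ck$ has the amalgamation and joint embedding properties;
\item some functor from $\ck$ to a finitely accessible category preserves directed colimits and satisfies the other three conditions;
\item $\ck$ has no $\mu$-presentation, and so is not equivalent to a $\mu$-abstract elementary class.
\end{enumerate}
\end{theo}

We first construct four small categories $\ck_0$. Three of them contain the following category $\ct$. Take sorts indexed by $\xi<\mu$. For $\alpha\leq\mu$, let $T_\alpha$ be the sorted set whose sort $\xi$ is $\{0,1\}$ for $\xi<\alpha$ and is empty otherwise. The category $\ct$ consists of the $T_\alpha$ and all embeddings between them. Thus $\ct(T_\alpha,T_\beta)=(\mathbb Z/2)^\alpha$ for $\alpha\leq\beta$. Directed colimits in $\ct$ exist and are computed in sorted sets.

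Put $A=T_\mu$, let $G=(\mathbb Z/2)^\mu$ be its automorphism group, and let $e_\alpha\in G$ be the characteristic function of $\{\alpha\}$. The object $A$ is the $\mu$-directed colimit of the inclusions between the $T_\alpha$, $\alpha<\mu$. So any functor $H:\ct\to\Emb(\Sigma)$ preserving $\mu$-directed colimits, with arities below $\mu$, has this property:
\begin{itemize}
\item[$(\dagger)$] for each $x\in HA$ there is $\alpha<\mu$ such that $H(g)x=x$ for all $g\in G$ vanishing below $\alpha$.
\end{itemize}

\begin{exam}[omitting (a)]\label{ex:a}
Choose a linear map $\ell:G\to\mathbb Z/2$ with $\ell(e_0)=0$ and $\ell(e_\alpha)=1$ for all $\alpha>0$. Then $\varphi(g)=g+\ell(g)e_0$ is an automorphism of $G$ of order two. Form $\ck_0$ by gluing two copies of $\ct$ at $A$ along $\varphi$. Explicitly, its objects are $A$ and $T_\alpha,T'_\alpha$ for $\alpha<\mu$. There are no morphisms between $T_\alpha$ and $T'_\beta$, and the composite of $f:T'_\alpha\to A$ with $g\in G$ is $f+\varphi(g)|_\alpha$. Every directed diagram is eventually in one copy, and no morphism leaves a copy. So $\ck_0$ has directed colimits.

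Order the set $Q$ of objects by the existence of a morphism. The projection $\ck_0\to Q$ is full and takes directed colimits to joins. Follow it by the map $p\mapsto\{q\in Q:p\not\leq q\}$, an order embedding into the power set of $Q$ that preserves directed joins. The power set is finitely accessible, and the composite satisfies (b), (c) and (d).

Let $H$ be a $\mu$-presentation and $x\in HA$. Apply $(\dagger)$ to both copies. For large $\alpha$, the element $x$ is fixed by $e_\alpha$ and by $\varphi(e_\alpha)=e_\alpha+e_0$, hence by $e_0$. So $H(e_0)$ is the identity, contrary to faithfulness.
\end{exam}

\begin{exam}[omitting (b)]\label{ex:b}
Let $\Lambda=\mu^+$ and let $\Gamma$ be the symmetric group on $\{0,1,2\}$. Call a subset of $\Lambda$ \emph{small} if it has at most $\mu$ elements. For $I\subseteq\Lambda$ with small complement, let $X_I$ be the $\Lambda$-sorted set whose sort $\xi$ is $\{0,1,2\}$ for $\xi\in I$ and is empty otherwise. For $I\subseteq J$, the embeddings $X_I\to X_J$ are the elements $f\in\Gamma^I$. Put $\supp f=\{\xi\in I:f(\xi)\neq1\}$. Let $\ck_0$ consist of the $X_I$ and the embeddings $f$ with $\supp f$ small.

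The inclusion of $\ck_0$ in the category of $\Lambda$-sorted sets and embeddings satisfies (a) and (d). It satisfies (c) because $gf=h$ implies $\supp f\subseteq\supp g\cup\supp h$.

Consider a directed diagram $(f_{ij}:X_{I_i}\to X_{I_j})$ in $\ck_0$. We may assume that it has a least index $0$. Its colimit in sorted sets is $X_I$ with $I=\bigcup I_i$, and we can choose the coprojections $k_i$ so that $k_0$ is the inclusion. Then $\supp k_i\subseteq\supp f_{0i}\cup(\Lambda\setminus I_0)$. The embedding $g$ induced by a cocone $(g_i)$ in $\ck_0$ satisfies $\supp g\subseteq\supp g_0\cup(\Lambda\setminus I_0)$. So $\ck_0$ has directed colimits and the inclusion preserves them.

Let $H$ be a $\mu$-presentation. Put $C=X_\Lambda$, and let $G_0$ be its automorphism group in $\ck_0$, a proper normal subgroup of $\Gamma^\Lambda$. Say that a small set $s$ \emph{supports} $x\in HC$ if each $g\in G_0$ that is trivial on $s$ fixes $x$. Every $x$ has such a set. Otherwise we could choose recursively $g_\alpha\in G_0$, $\alpha<\mu$, all moving $x$, with the sets $\supp g_\alpha$ pairwise disjoint. Put
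$$
I_\alpha=\Lambda\setminus\bigcup_{\alpha\leq\beta<\mu}\supp g_\beta .
$$
Then $C$ is the $\mu$-directed colimit of the inclusions between the $X_{I_\alpha}$, so $x$ comes from some $HX_{I_\alpha}$. As $g_\alpha$ is trivial on $I_\alpha$, it fixes $x$, a contradiction.

For $h\in\Gamma^\Lambda$, define $h\cdot x=H(g)x$, where $g\in G_0$ agrees with $h$ on a set supporting $x$. Two choices give the same result, as we see by comparing both with an element of $G_0$ that agrees with $h$ on the union of the two sets. A set supporting $x$ also supports $H(g)x$, so this is a group action. On any $\mu$ elements of $HC$, $h$ acts as a single member of $G_0$. Hence $\Gamma^\Lambda$ acts by automorphisms of the structure $HC$.

By (a) and (b), we obtain a homomorphism $r:\Gamma^\Lambda\to G_0$ which is the identity on $G_0$. The normal subgroups $\ker r$ and $G_0$ intersect trivially, so they commute. But $G_0$ contains each coordinate copy of $\Gamma$, and $\Gamma$ has trivial centre. Thus $\ker r$ is trivial and $G_0=\Gamma^\Lambda$, a contradiction.
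\end{exam}

\begin{exam}[omitting (c)]\label{ex:c}
To the sorts $\xi<\mu$ add a sort $d$ and operations $p_\xi$ from $d$ to $\xi$. Let $C$ be the structure extending $A$ in which $d$ is $G$ and $p_\xi(g)=g(\xi)$. Its self-embeddings are the translations by elements of $G$. We use the following substructures of $C$:
\begin{itemize}
\item $T_\alpha$ for $\alpha\leq\mu$, with $d$ empty;
\item $D_\alpha$ for $\alpha\leq\mu$, with $d$ empty and with sort $\xi$ equal to $\{0,1\}$ for $\xi<\alpha$ and to $\{0\}$ otherwise, so that $D_\mu=T_\mu=A$;
\item $B$, which consists of $A$ and the single element $0$ of sort $d$.
\end{itemize}
These structures and $C$ are the objects of $\ck_0$. The morphisms are all embeddings into $C$, all embeddings $T_\alpha\to T_\beta$ and $D_\alpha\to D_\beta$, the identity of $B$, and those embeddings $f:D_\alpha\to B$ for which
$$
Z(f)=\{\xi:\alpha\leq\xi<\mu,\ f_\xi(0)=1\}
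$$
has a largest element $m(f)$. In particular, there is no morphism $A\to B$. For embeddings $e:D_\alpha\to D_\beta$ and $f:D_\beta\to B$ we have $Z(fe)\setminus\beta=Z(f)$. So if $f$ is a morphism, then $fe$ is one, with $m(fe)=m(f)$. Hence $\ck_0$ is a category.

Distinct objects are not isomorphic as structures, and all self-embeddings are automorphisms belonging to $\ck_0$. So the inclusion in the category of structures and embeddings satisfies (a), (b) and (d).

A directed diagram containing $A$, $B$ or $C$ eventually consists of isomorphisms. Any other directed diagram consists only of objects $T_{\alpha_i}$ or only of objects $D_{\alpha_i}$. Its colimit in structures is then $T_\alpha$ or $D_\alpha$, where $\alpha=\sup\alpha_i$, and the coprojections are in $\ck_0$. A cocone $(f_i)$ in $\ck_0$ induces an embedding $f$, which is in $\ck_0$ by definition unless the vertex is $B$. In that case the objects are $D_{\alpha_i}$, and by directedness all $m(f_i)$ equal one ordinal $m$. Since $\alpha_i\leq m$, we have $\alpha\leq m$. Then $Z(f)=Z(f_i)\setminus\alpha$ has largest element $m$. So $\ck_0$ has directed colimits and the inclusion preserves them.

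Let $H$ be a $\mu$-presentation, and let $i:A\to C$ and $j:B\to C$ be the inclusions. Take $x\in HA$. By $(\dagger)$, and since $A=\colim_{\alpha<\mu}D_\alpha$, there is $\alpha<\mu$ such that $e_\alpha$ fixes $x$ and $x=H(k)y$ for the inclusion $k:D_\alpha\to A$ and some $y$. Translation by $e_\alpha$ restricts to an embedding $f:D_\alpha\to B$ with $Z(f)=\{\alpha\}$. So $f$ is in $\ck_0$, and $jf=ie_\alpha k$. Therefore
$$
H(i)x=H(ie_\alpha k)y=H(j)H(f)y.
$$
Thus the embedding $H(i)$ factors through the embedding $H(j)$. By (c), there is a morphism $A\to B$, a contradiction.
\end{exam}

\begin{exam}[omitting (d)]\label{ex:d}
Let $G_b\subsetneq G$ be the subgroup of eventually zero functions. Add to $\ct$ an object $D$ with $\ck_0(D,D)=G_b$ and $\ck_0(D,A)=G$, and with no other morphisms to or from $D$. Composition is addition. A directed diagram is eventually in $\ct$ or consists of automorphisms of $D$, so $\ck_0$ has directed colimits.

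We embed $\ck_0$ fully in a category $\Str(\Sigma')$ with $\Sigma'$ finitary. Each sort $\xi<\mu$ carries a unary operation, interpreted as the exchange of $0$ and $1$. A further sort $d$ carries unary operations indexed by $G_b$, and there are binary relations $R_\xi$ between $d$ and $\xi$. Expand $T_\alpha$ by a one-element sort $d$ and total relations $R_\xi$. Represent $D$ by $A$ together with $d=G_b$, where the operations are the translations and $R_\xi=\{(g,g(\xi)):g\in G_b\}$.

The homomorphisms between the $T_\alpha$ are the morphisms of $\ct$. There is none from $T_\alpha$ to $D$, since a nonzero translation has no fixed point. Homomorphisms $D\to T_\alpha$ exist only for $\alpha=\mu$, and then they correspond to the elements of $G$. An endomorphism of $D$ translates $d$ by some $g\in G_b$, and $R_\xi$ forces it to translate sort $\xi$ by $g(\xi)$. So the functor is full and faithful, and satisfies (a), (b) and (c). It preserves the directed colimits described above.

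Let $H$ be a $\mu$-presentation, and let $i:D\to A$ correspond to $0\in G$. The image of $H(i)$ is a substructure of $HA$ isomorphic to $HD$, and it is invariant under $G_b$. By $(\dagger)$, each $g\in G$ acts on any given element as some member of $G_b$. So the image is invariant under $G$. Take $g\in G\setminus G_b$. By (b), there is $g'\in G_b$ with $H(gi)=H(ig')$. Then (a) gives $g=g'$, a contradiction.
\end{exam}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\ck_0$ and its functor $E$ from the appropriate example. All morphisms of $\ck_0$ are monomorphisms, so its idempotents are identities. A small category with split idempotents is accessible \cite[2.2.2]{MP}.

Put $Z=A$ in \ref{ex:a} and \ref{ex:d}, and $Z=C$ in \ref{ex:b} and \ref{ex:c}. Every set $\ck_0(X,Z)$ is nonempty, and the automorphisms of $Z$ act transitively on it. This gives joint embedding and amalgamation.

Let $\ck=\ck_0\times\Emb(\Set)$, where $\Emb(\Set)$ is the finitely accessible category of sets and injections. Then $\ck$ is large and accessible, has directed colimits, and satisfies (1). The functor $E\times\mathrm{Id}$ gives (2). Finally, $X\mapsto(X,\emptyset)$ is a full embedding preserving directed colimits. So a $\mu$-presentation of $\ck$ would restrict to one of $\ck_0$, which proves (3).
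\end{proof}

The \emph{inserter} of functors $F,F':\ck\to\cl$ is the category of pairs $(X,q:FX\to F'X)$. Its morphisms $(X,q)\to(X',q')$ are the $f:X\to X'$ with $q'F(f)=F'(f)q$. The following answers \cite[Problem 2.9]{LR2}.

\begin{coro}
There are two functors between abstract elementary classes, both preserving directed colimits, whose inserter is not equivalent to an abstract elementary class.
\end{coro}
\begin{proof}
Use the notation of \ref{ex:b} with $\mu=\aleph_0$. Let $\ck_1$ consist of the $X_I$ and all embeddings between them, and regard $Q=\Gamma^\Lambda/G_0$ as a category with one object. Both are equivalent to abstract elementary classes by \cite[5.7]{BR}. Let $F:\ck_1\to Q$ send $f\in\Gamma^I$ to the class of any extension of $f$ to $\Lambda$, and let $F'$ be constant. Both preserve directed colimits, since any cocone over a directed diagram in a groupoid is a colimit. Every object $(X_I,q)$ of the inserter is isomorphic to $(X_I,1)$, and the full subcategory on the latter objects is $\ck_0$.
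\end{proof}

\begin{rem}
(1) The category in \ref{th:main} has to depend on $\mu$. Indeed, every accessible category whose morphisms are monomorphisms is equivalent to a $\mu$-abstract elementary class for some $\mu$ \cite[Section 4]{BGLRV}. Rosick\'y asked whether one can take any $\mu$ for which $\mu$-directed colimits exist \cite[Problem 1]{R}. The answer was shown to be negative for $\mu=\aleph_0$ in \cite{LRV3}. By \ref{th:main}, it is negative for every $\mu$.

(2) Conditions (a)--(c) define the abstract elementary categories of \cite[5.3]{BR}. By \ref{ex:d}, such a category need not be equivalent to an abstract elementary class even if all its morphisms are monomorphisms. So (d) cannot be left out of the statement of \cite[5.7]{BR}, as it is in \cite[Section 2]{LRV3}.
\end{rem}

\section{Categoricity}

As in \cite[6.1]{BR}, a category is \emph{$\nu$-categorical} if it has exactly one object of size $\nu$ up to isomorphism. Question 1.2 of \cite{LRV1}, taken from \cite{BGLRV}, asks whether a $\mu$-abstract elementary class that is categorical in one sufficiently large size is categorical in all sufficiently large sizes. It was observed in \cite[6.3]{BR} that a failure of LS-accessibility leads, through a disjoint union with sets, to a failure of eventual categoricity. With surjective algebras we can also retain amalgamation and joint embedding.

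\begin{theo}\label{th:cat}
There is an $\aleph_1$-abstract elementary class in a countable finitary signature, with amalgamation, joint embedding and no maximal models, which for uncountable $\nu$ is $\nu$-categorical if and only if $\nu^{\aleph_0}>\nu$. Thus it is categorical in a proper class of sizes and fails to be categorical in a proper class of sizes.
\end{theo}
\begin{proof}
Take $\sigma=\omega$ in \ref{def:surj}. Call an algebra \emph{trivial} if all its operations are the identity. Let $\ck$ be the class of algebras that are trivial or surjective, ordered by the subalgebra relation. An $\aleph_1$-directed union in $\ck$ either has only trivial members or eventually has only surjective ones, so it belongs to $\ck$. As in \ref{th:gap}, a subset $S$ of a member of $\ck$ lies in a subalgebra from $\ck$ of cardinality at most $(|S|+2)^{\aleph_0}$. Coherence is automatic. Hence $\ck$ is an $\aleph_1$-abstract elementary class.

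Unary algebras have disjoint unions, and embeddings between them can be amalgamated by pushouts of sets. Following these constructions by $X\to X^*$ gives joint embedding, proper extensions and amalgamation in $\ck$.

Let $\theta$ be regular and uncountable. An algebra in $\ck$ with fewer than $\theta$ elements is $\theta$-presentable, since $\theta$-directed colimits are unions. The proof of the converse in \ref{th:gap} uses only the embeddings of $X$ and of the $A^*$ in $X^*$, so it applies to $\ck$. Hence, for uncountable $\nu$, the objects of size $\nu$ are those of cardinality $\nu$. Up to isomorphism, exactly one of them is trivial. A nontrivial one exists if and only if $\nu^{\aleph_0}=\nu$.
\end{proof}

\begin{rem}
A ZFC proof of Shelah's eventual categoricity conjecture for abstract elementary classes has been announced in \cite{O}. We do not use it. Theorem \ref{th:cat} shows that the statement, formulated with internal sizes, does not extend to $\aleph_1$-abstract elementary classes. Our example lacks colimits of $\omega$-chains, so it leaves the case of accessible categories with directed colimits untouched.
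\end{rem}

\end{document}
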